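# Statistical Inference with Contextual LinUCB: Instability, and a Repair by Squaring the Bonus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimistic bandit algorithms support classical inference in several models with a fixed action set, because their design matrices are asymptotically deterministic. We show that this stability property can fail once contexts are present. For every dimension $d$ divisible by three, we construct a fixed, well-specified linear bandit with $2d$ possible contexts, drawn i.i.d., on which LinUCB has a random limiting design for every exploration parameter $1\ll\beta\ll\sqrt T$. The $z$-statistic of one coefficient has a limiting bias of order $\sqrt d$, and the coverage of its Wald interval is exponentially small in $d$. The cause is the shape of the bonus. Among the bonuses $\|x\|^p_{\Lambda^{-1}}$ with $p\ge1$, every exponent other than $2$ admits unstable instances. For $p=2$ we prove a general nonasymptotic stability inequality. It gives $\widetilde O(\sqrt T)$ regret together with asymptotically exact Wald inference in linear contextual bandits. It does the same for policy values in linear Markov decision processes, with no gap or coverage assumption.

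## 1 Introduction

A learning algorithm chooses its next observation by looking at the previous ones. Least squares estimates computed from such data need not be approximately normal, even in large samples. Lai and Wei (1982) identified a condition under which normality survives: the design matrix should be *stable*, that is, asymptotically equivalent to a deterministic matrix.

Recent work suggests that optimism produces stability. When the exploration bonus is much larger than the estimation error, the algorithm almost follows a noiseless recursion, and one expects its design to be almost deterministic. This has been confirmed for UCB in multi-armed bandits (Kalvit and Zeevi, 2021; Khamaru and Zhang, 2024; Han, Khamaru and Zhang, 2024) and for LinUCB on the unit ball (Fan, Tan and Wei, 2025).

LinUCB, however, was introduced for contextual problems, in which each user brings a different set of feature vectors (Li et al., 2010). The same bonus is also used in reinforcement learning. We therefore ask:

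> *Does enough optimism make classical inference valid when the available actions vary? If not, which bonus does?*

### 1.1 Prior art

Fan, Tan and Wei (2025) prove a central limit theorem for LinUCB when the action set is the unit ball and the parameter has known norm. They report approximate normality in a recommendation experiment with random action sets, and propose other action sets and reinforcement learning as future directions. Shen et al. (2026) build an efficiency theory on that analysis, and note that stability of the full design matrix is not known for linear contextual bandits. Liu, Tan and Xu (2026) treat a fixed finite action set with gaps $O(T^{-1/2})$, and obtain a D-optimal limiting design and asymptotic normality.

The closest negative results have other causes. Praharaj and Khamaru (2025a) prove instability of minimax-optimal variants of UCB, which explore less than UCB does. Guo and Xu (2026) exhibit non-convergence of a clipped LinUCB in a misspecified model. Lattimore (2023) shows that specially chosen adaptive designs can make least squares badly biased. None of these covers a correctly specified LinUCB whose bonus dominates the noise.

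On the positive side, Praharaj and Khamaru (2025b) prove stability of a regularized EXP4 algorithm. They assume i.i.d. contexts and finitely many experts, each with a nonsingular feature covariance, and measure regret against the best expert.

### 1.2 Our contributions

- **LinUCB is unstable with contexts** (Theorem 1). The failure occurs on a fixed instance with Gaussian noise and finitely many i.i.d. contexts. Increasing $\beta$ does not remove it.
- **Only the square can work** (Theorem 2). Every bonus exponent $p\ge1$ other than $2$ is unstable along some sequence of parameters, even when all eigenvalues of the design grow linearly.
- **The square does work** (Theorem 3). If a learner has small regret for the reward augmented by a squared bonus, its design is close to a deterministic matrix. No assumption on ties, gaps or the geometry of the decision set is needed.
- **Inference in bandits and reinforcement learning** (Theorems 4 and 5). Deleting the square root from LinUCB, and retuning it, gives valid Wald inference with $\widetilde O(\sqrt T)$ regret. Adding the squared bonus to optimistic value iteration does the same for fitted Q-evaluation in linear MDPs.

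### 1.3 Other related works

**Squared bonuses.** The squared bonus is not new. It is the variance function of sequential D-optimal design (Wynn, 1970). Pronzato (2000) added it to an estimated reward and proved consistency, and Pronzato (2010) proved asymptotic normality for penalized designs on a fixed finite set. Related bonuses are used for regret minimization (Zimmert and Lattimore, 2022; Lee and Oh, 2025). Stabilization by regularization is studied by Halder et al. (2026). Our contribution here is the stability inequality, its range of application, and the necessity of the exponent.

**Inference in reinforcement learning.** Fitted Q-evaluation is asymptotically normal for independent trajectories (Hao et al., 2021). For adaptive trajectories, Syrgkanis and Zhan (2023) reweight the estimating equations. We keep the unweighted estimator and change the exploration. The regret part of that argument follows Jin et al. (2020).

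### 1.4 Organization and notation

**Paper organization.** Section 2 gives the model, and Section 3 the main results and proof ideas. Section 4 describes the unstable instance phase by phase. Section 5 concludes. Proofs are in the appendices.

**Notation.** We write $\|x\|_A=(x^\top Ax)^{1/2}$ and $L=\log(1+T)$, with $T\ge2$. The derivative of $F$ at $V$ in direction $R$ is $\mathrm dF(V)[R]$. Convergence in distribution is denoted by $\Rightarrow$, and $a\ll b$ means $a/b\to0$. Dimensions are fixed in all limits. Non-integer time indices are rounded down.

## 2 Preliminaries

### 2.1 Linear contextual bandits

In round $t$ the learner sees a set $\mathcal A_t\subset\mathbb R^d$ of feature vectors, which we call the context. It selects an arm $x_t\in\mathcal A_t$ and observes $y_t=\langle x_t,\theta^\star\rangle+\epsilon_t$. The history through round $t$ is $\mathcal F_t$. The regret is
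$$\mathrm{Reg}_T=\sum_{t\le T}\max_{x\in\mathcal A_t}\langle x-x_t,\theta^\star\rangle .$$

### 2.2 LinUCB and other bonus exponents

For $\lambda\ge1$, put
$$\Lambda_t=\lambda I+\sum_{i\le t}x_ix_i^\top,\qquad \widehat\theta_t=\Lambda_t^{-1}\sum_{i\le t}x_iy_i,\qquad M_t=\sum_{i\le t}x_i\epsilon_i .$$
Then
$$\Lambda_t(\widehat\theta_t-\theta^\star)=M_t-\lambda\theta^\star. \tag{1}$$
We study the rule
$$x_t\in\arg\max_{x\in\mathcal A_t}\ \langle x,\widehat\theta_{t-1}\rangle+\beta\|x\|^p_{\Lambda_{t-1}^{-1}}, \tag{2}$$
with ties broken in a fixed order. LinUCB is the case $p=1$. As in Fan, Tan and Wei (2025), $\beta$ may depend on $T$ but not on $t$. We use the ordinary ridge estimator, since $\|\theta^\star\|$ is not assumed known.

For noise variance $\sigma^2$, the Wald interval for $\langle x,\theta^\star\rangle$ treats
$$z_T(x)=\frac{\langle x,\widehat\theta_T-\theta^\star\rangle}{\sigma\|x\|_{\Lambda_T^{-1}}}$$
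as standard normal.

### 2.3 The stability condition

For positive definite $m\times m$ matrices, define
$$D(V,U)=\operatorname{tr}(U^{-1}V)+\operatorname{tr}(V^{-1}U)-2m .$$
This is twice the symmetrized Kullback–Leibler divergence between $\mathcal N(0,V)$ and $\mathcal N(0,U)$. It equals $\sum_i(\mu_i+\mu_i^{-1}-2)$, where the $\mu_i$ are the eigenvalues of $U^{-1}V$.

**Definition 1 (Stability).** The design is stable if $D(\Lambda_T,U_T)\to0$ in probability for some deterministic matrices $U_T$.

By Lemma 2(a) below, this is equivalent to Lai and Wei's condition $U_T^{-1/2}\Lambda_T^{1/2}\to I$. It is implied by the variant $U_T^{-1}\Lambda_T\to I$, so our negative results apply to that variant too.

## 3 Main results

### 3.1 Assumptions

**Assumption 1 (Contexts and noise).** Each $\mathcal A_t$ is a random nonempty compact subset of the unit ball, independent of $\mathcal F_{t-1}$, and $\|\theta^\star\|\le1$. Given $\mathcal F_{t-1}$ and $\mathcal A_t$, the noise $\epsilon_t$ is centered, is $1$-sub-Gaussian, and has variance $\sigma^2>0$.

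The law of $\mathcal A_t$ may change arbitrarily with $t$. In particular, every deterministic sequence of contexts is allowed.

**Assumption 2 (Identifiability).** There are $\kappa>0$ and selections $x_t^\circ=x_t^\circ(\mathcal A_t)\in\mathcal A_t$ with $\sum_{t\le T}\mathbb E[x_t^\circ x_t^{\circ\top}]\succeq\kappa TI$.

This concerns the available arms. It says nothing about the optimal arms or the arms actually played.

**Assumption 3 (Linear MDP).** Episodes have $H$ steps and start from a fixed state $s_1$. The action set is finite, and the known features satisfy $\|\phi(s,a)\|\le1$. At step $h$ the mean reward is $r_h=\langle\phi,\theta_h\rangle\in[0,1]$, and for every bounded measurable $f$,
$$P_hf(s,a):=\mathbb E[f(s_{h+1})\mid s,a]=\langle\phi(s,a),\mu_hf\rangle .$$
Here $\|\theta_h\|\le\sqrt d$ and $\|\mu_hf\|\le\sqrt d\|f\|_\infty$. The observed reward is $r_h$ plus i.i.d. centered noise in $[-1,1]$, independent of the transitions, with variance $\sigma^2>0$.

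### 3.2 Main theorems: instability of LinUCB

**Theorem 1 (Failure of Wald inference).** There is a universal constant $c>0$ with the following property. For each $d\in\{3,6,9,\dots\}$ there is an instance, not depending on $T$, with $\|\theta^\star\|=1$ and $\mathcal N(0,1)$ noise. Its contexts are i.i.d. uniform over $2d$ subsets of the unit ball, each with at most three arms. For LinUCB with $\lambda=1$ and any $1\ll\beta\ll\sqrt T$:

(a) the design is not stable;

(b) $z_T(e_1)$ converges in distribution to a variable with mean at least $2c\sqrt d$, and
$$\limsup_{T\to\infty}\mathbb P\big(z_T(e_1)\le c\sqrt d\big)\le e^{-cd}.$$

Once $c\sqrt d$ exceeds the normal quantile, the Wald interval for $\theta_1^\star$ has asymptotic coverage at most $e^{-cd}$. The self-normalized bound of Abbasi-Yadkori, Pál and Szepesvári (2011) widens this interval by a factor of order $\sqrt{d\log T}$. Theorem 1 shows that the factor $\sqrt d$ is needed on LinUCB's own data, even for one coefficient.

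In this instance some directions receive information of order $\beta^2$, just as suboptimal arms do under UCB. The next result shows that slow growth of information is not the cause of instability.

**Theorem 2 (All exponents other than two).** Let $p\ge1$ and $p\ne2$. There are six subsets of the unit ball of $\mathbb R^3$, a vector $\vartheta$, and distinct positive definite matrices $Q_+,Q_-$ with the following property. Let the contexts be i.i.d. uniform over these sets and the noise be $\mathcal N(0,1)$. Suppose
$$1\le\lambda\ll T,\qquad T^{(p-1)/2}\sqrt{\log\log T}\ll\beta\ll T^{p/2},\qquad\theta^\star=\beta(T/12)^{-p/2}\vartheta .$$
Under (2), $\Lambda_T/T$ converges in distribution to the uniform law on $\{Q_+,Q_-\}$.

The range of $\beta$ says that the terminal bonus, of order $\beta T^{-p/2}$, tends to zero while dominating the noise level $\sqrt{\log\log T/T}$.

### 3.3 Main theorems: stability from a squared bonus

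We first state a result that does not refer to a particular reward model. In round $t$, each decision $\pi$ has a deterministic mean reward $J_t(\pi)$ and a deterministic $m\times m$ mean information matrix $\mathcal I_t(\pi)\succeq0$ of trace at most one. The learner need not know either.

The learner chooses an $\mathcal F_{t-1}$-measurable decision $\pi_t$. It then observes a matrix $X_t\succeq0$ with $\operatorname{tr}X_t\le1$ and $\mathbb E[X_t\mid\mathcal F_{t-1}]=\mathcal I_t(\pi_t)$. For $\lambda\ge1$ and $\eta>0$, set
$$V_t=\lambda I+\sum_{i\le t}X_i,\qquad\Phi_t(\pi;V)=J_t(\pi)+\eta\operatorname{tr}\big(V^{-1}\mathcal I_t(\pi)\big).$$
Assuming the maxima are attained, define a deterministic reference sequence by
$$U_0=\lambda I,\qquad\bar\pi_t\in\arg\max_\pi\Phi_t(\pi;U_{t-1}),\qquad U_t=U_{t-1}+\mathcal I_t(\bar\pi_t). \tag{3}$$

**Theorem 3 (Stability inequality).** Every learner satisfies
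$$\max_{t\le T}\mathbb E\,D(V_t,U_t)\le\frac{2\mathcal R}{\eta}+\frac{8m}{\lambda},\qquad\text{where}\quad\mathcal R=\sum_{t\le T}\mathbb E\big[\Phi_t(\bar\pi_t;V_{t-1})-\Phi_t(\pi_t;V_{t-1})\big]_+ .$$

The quantity $\mathcal R$ is at most the learner's expected regret against the per-round maximizers of $\Phi_t(\cdot\,;V_{t-1})$. Stability therefore follows whenever that regret is $o(\eta)$ and $\lambda\to\infty$.

**Theorem 4 (Contextual bandits).** Under Assumption 1, run (2) with $p=2$. Put $\Gamma^2=2\lambda+2dL+4$ and $\Delta=\Gamma\sqrt{2dTL}/\beta$.

(a) There is a deterministic $U_T$ such that
$$\mathbb E\,D(\Lambda_T,U_T)\le10\Delta+4\Delta^2+\frac{16d}\lambda,\qquad\mathbb E\,\mathrm{Reg}_T\le4\beta dL+\frac{\Gamma^2T}{2\beta}.$$

(b) With $\lambda=L$ and $\beta=\sqrt TL^2$, the design is stable and the expected regret is $O(d\sqrt TL^3)$. If Assumption 2 also holds, then
$$\Lambda_T^{1/2}(\widehat\theta_T-\theta^\star)\Rightarrow\mathcal N(0,\sigma^2I),\qquad z_T(x)\Rightarrow\mathcal N(0,1).$$
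These limits hold along every sequence of instances and contrasts $x\neq0$ with the same $d,\sigma,\kappa$.

**Reinforcement learning.** Let $\psi=(\phi,\phi\otimes\phi)/\sqrt{2H}$. Write $\phi_{t,h},\psi_{t,h},y_{t,h}$ for the features and reward at step $h$ of episode $t$, and set
$$\Lambda_{t,h}=I+\sum_{i\le t}\phi_{i,h}\phi_{i,h}^\top,\qquad V_{t,h}=\lambda I+\sum_{i\le t}\psi_{i,h}\psi_{i,h}^\top .$$
For a large universal constant $C$, take
$$\lambda=\sqrt TL^2,\qquad\eta=\sqrt TL^3,\qquad B=H+L,\qquad\beta=Cd^2B\sqrt{\log(dBT)}.$$
In episode $t$, start from $f_{t,H+1}=0$ and compute backward
$$
\begin{aligned}
w_{t,h}&=\Lambda_{t-1,h}^{-1}\sum_{i<t}\phi_{i,h}\big(y_{i,h}+f_{t,h+1}(s_{i,h+1})\big),\\
Q_{t,h}&=\operatorname{clip}_{[0,B]}\Big(\langle\phi,w_{t,h}\rangle+\beta\|\phi\|_{\Lambda_{t-1,h}^{-1}}+\eta\|\psi\|^2_{V_{t-1,h}^{-1}}\Big),\qquad f_{t,h}=\max_aQ_{t,h}(\cdot,a).
\end{aligned}\tag{4}
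$$
Then act greedily. This is the algorithm of Jin et al. (2020) with the squared bonus as an extra reward.

Fix a Markov policy $\pi$ with value $v^\pi$. Put $\phi_h^\pi(s)=\sum_a\pi_h(a\mid s)\phi(s,a)$, $\phi^\pi_{H+1}=0$, $\phi'_{t,h}=\phi^\pi_{h+1}(s_{t,h+1})$ and $\Lambda_h=\Lambda_{T,h}$. Fitted Q-evaluation computes
$$\widehat w_{H+1}=0,\qquad\widehat w_h=\Lambda_h^{-1}\sum_t\phi_{t,h}\big(y_{t,h}+\langle\phi'_{t,h},\widehat w_{h+1}\rangle\big),\qquad\widehat v=\langle\phi_1^\pi(s_1),\widehat w_1\rangle .$$
Let $\widehat A_h=\Lambda_h^{-1}\sum_t\phi_{t,h}\phi'^{\top}_{t,h}$, $\widehat\nu_1=\phi^\pi_1(s_1)$ and $\widehat\nu_{h+1}=\widehat A_h^\top\widehat\nu_h$. The sandwich standard error is given by
$$\widehat{\mathrm{se}}^{\,2}=\sum_{t,h}\big(\widehat\nu_h^\top\Lambda_h^{-1}\phi_{t,h}\big)^2\,\widehat e_{t,h}^{\,2},\qquad\widehat e_{t,h}=y_{t,h}+\langle\phi'_{t,h},\widehat w_{h+1}\rangle-\langle\phi_{t,h},\widehat w_h\rangle .$$

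**Theorem 5 (Linear MDPs).** Under Assumption 3, algorithm (4) has expected regret at most $\mathrm{poly}(d,H)\sqrt TL^4$ over $T$ episodes. For every fixed MDP, each $\Lambda_{T,h}$ is stable, and for every fixed Markov policy $\pi$,
$$(\widehat v-v^\pi)/\widehat{\mathrm{se}}\Rightarrow\mathcal N(0,1),\qquad\widehat{\mathrm{se}}=O_p(\eta^{-1/2})=o_p(T^{-1/4}).$$

### 3.4 Technical overview

**Why the square is stable.** The bonus $\|x\|^2_{V^{-1}}$ is linear in the information increment $xx^\top$. Suppose two noiseless learners with designs $V$ and $U$ choose $x$ and $\bar x$ from the same context. Adding their optimality inequalities cancels the rewards and leaves
$$\operatorname{tr}\big((xx^\top-\bar x\bar x^\top)(U^{-1}-V^{-1})\big)\le0 .$$
Twice this expression bounds the increment of $D(V,U)$, up to summable errors.

**Why other exponents are not.** For $p\ne2$, playing $x'$ lowers the bonus of $x$ at a rate proportional to $\|x\|_{V^{-1}}^{p-2}(x^\top V^{-1}x')^2$. This is not symmetric in $x$ and $x'$. We use the asymmetry to build two mirror-image contexts that are due to switch arms at the same time. Whichever switches first pushes the other away from its own switch. The estimation error, however small relative to the bonus, helps decide this race and leaves a permanent mark on the design.

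## 4 Evolution of cumulative covariance on the unstable instance

Fix $p\ge1$ with $p\ne2$. Let $r_0\in(0,1)$ solve $r_0^p(1+r_0^2/4)=3/4$, and put $\rho=r_0^{1-p/2}\neq1$. For a small $\alpha>0$ and an $r$ close to $r_0$, consider the planar vectors
$$a_\pm=\tfrac12(\alpha,\pm1),\qquad b_\pm=\tfrac12(r,\pm\rho\alpha/r),\qquad c_\pm=\tfrac12(0,\pm1),\qquad c_0=\big(\sqrt{1-\alpha^2/2},\,0\big).$$
Append to each vector $x$ a third coordinate $-\iota m_x$, where $\iota>0$ is small. For $a_\pm$ and $b_\pm$, $m_x$ is the $p$-th power of the planar norm. For the three $c$-arms, $m_x=8^{-p}/4$. The six equally likely contexts are
$$\{a_+,b_+,0\},\quad\{a_-,b_-,0\},\quad\{c_+,0\},\quad\{c_-,0\},\quad\{c_0,0\},\quad\{e_3\}.$$
We call the first two the $+$ and $-$ contexts. The first arm listed in each context is its *default* arm. Set
$$\Sigma=\sum_{x\text{ default}}xx^\top,\qquad R=\Sigma-a_+a_+^\top+b_+b_+^\top,$$
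$$B_x(V)=\|x\|^p_{V^{-1}},\qquad F_x(V)=\langle x,\vartheta\rangle+B_x(V),\qquad G_\pm=F_{a_\pm}-F_{b_\pm}.$$
For a small $\delta>0$, the vector $\vartheta=(\vartheta_1,0,\vartheta_3)$ is defined by
$$F_{a_\pm}(\Sigma)=F_{b_\pm}(\Sigma)=\delta. \tag{5}$$
Reflection of the second coordinate exchanges $+$ and $-$ and fixes $\Sigma$ and $\vartheta$. Also, $\Sigma e_2=e_2$. Finally, let $\mathcal W$ be the family of matrices
$$W=\Sigma+\sum_\pm\big(g_\pm b_\pm b_\pm^\top-(f_\pm+g_\pm)a_\pm a_\pm^\top\big),\qquad f_\pm,g_\pm\ge0,\quad f_\pm+g_\pm\le1 .$$
Here $f_\pm$ and $g_\pm$ represent the fractions of plays of $0$ and $b_\pm$ in the two contexts.

**Lemma 1 (The instance).** For every sufficiently small $\alpha$ there are $r$ and $\ell_0\asymp1$ such that the following hold for all sufficiently small $\iota,\delta$. Implicit constants depend only on $p$.

(a) Equation (5) has a unique solution, and $\|\vartheta\|\ge1$. All arms lie in the unit ball. Each $c$-arm has $\langle c,\vartheta\rangle\in(-8^{-p}/2,0)$.

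(b) On $\mathcal W$, both $B_{a_\pm}$ and $B_{a_\pm}-B_{b_\pm}$ are strictly increasing in each of $f_+,f_-,g_+,g_-$. On the convex hull of $\mathcal W\cup\{I\}$, we have $\sup B_{b_\pm}/B_{a_\pm}<1$.

(c) $\mathrm dG_\pm(\Sigma)[\Sigma]<0$. For $V=\Sigma+uR$ with $0\le u\le2\delta/\ell_0$, and for $x\in\{a_\pm,b_\pm\}$,
$$\mathrm dG_+(V)[R]<0<\mathrm dG_-(V)[R],\qquad\mathrm dF_x(V)[R]=-\ell_0+O(\alpha^2).$$

Fix such small constants. Run (2) indefinitely, with $\mathcal N(0,1)$ noise, in the regime
$$\theta^\star=s\vartheta,\quad\beta=sn^{p/2},\quad n\to\infty,\quad0<s\le1,\quad\gamma:=s\sqrt n\gg\sqrt{\log\log n},\quad1\le\lambda\ll n. \tag{6}$$
After division by $s$, the score of $x$ in round $t+1$ is
$$\widehat F_x(t)=F_x(\Lambda_t/n)+\langle x,\widehat\theta_t-\theta^\star\rangle/s .$$
Let $\widehat G_\pm=\widehat F_{a_\pm}-\widehat F_{b_\pm}$, and let $N_x(t)$ count the plays of $x$. We attach an independent noise sequence to each arm, with partial sums $S_x(k)$, so that $M_t=\sum_xxS_x(N_x(t))$. For a default arm $x$, let $K_x(t)$ count the arrivals of its context. With $\chi=1-\rho\alpha/r>0$, define
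$$Z_n=\sum_{x\text{ default}}\frac{xS_x(n)}{\sqrt n},\qquad Y_n=\sum_{x\text{ default}}\frac{K_x(6n)-n}{\sqrt n}xx^\top,$$
$$\xi_n=-\chi Z_{n,2}+s\,\mathrm d(G_--G_+)(\Sigma)[Y_n].$$
The pair $(Z_n,Y_n)$ converges to independent centered Gaussians, and $Z_{n,2}\Rightarrow\mathcal N(0,1)$. Every subsequential limit of $\xi_n$ is therefore a nondegenerate centered Gaussian. In particular, $\mathbb P(\xi_n>0)\to1/2$.

**Phase I: Symmetric growth.** Let $\tau$ be the first $t\ge n^{1/4}$ with $\min_\pm\widehat G_\pm(t)\le0$.

**Proposition 1.** $\tau/(6n)\to1$ in probability. With probability tending to one, only default arms are played in rounds $n^{1/4}+1<t\le\tau$.

**Phase II: Selection of a branch.** The two contexts reach their switching points almost together, and the noise separates them.

**Proposition 2.** There are $u_1>0$ and $k_0=o(n)$ such that the following holds with probability tending to one. In rounds $\tau+k_0<t\le\tau+6u_1n$, the $+$ and $-$ contexts play $(b_+,a_-)$ if $\xi_n>0$, and $(a_+,b_-)$ if $\xi_n<0$.

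**Phase III: Deterministic evolution along the branch.** Given the sign of $\xi_n$, the rest of the path is determined to first order.

**Proposition 3.** There are deterministic functions $n_x^\pm(u)$, mirror images of each other and independent of the sequences in (6), such that for every $u$ and every nonzero arm $x$,
$$N_x(6nu)/n-n_x^{\operatorname{sign}\xi_n}(u)\to0\quad\text{in probability}.$$
Default arms have $n_x^\pm(1)=1$. The matrices $V^\pm(u)=\sum_xn_x^\pm(u)xx^\top$ are positive definite for $u>0$. For some $v\ne0$, they satisfy $V^\pm_{12}(u)=\pm v$ for all $u\ge2$. There is $u_f\ge2$ with $F_x(V^\pm(u_f))\le0$ for all $x\ne e_3$.

**Phase IV: The asymmetry persists.** Later rounds do not erase the difference between the branches.

**Proposition 4.** If $s$ is fixed and $\lambda=1$, then $\sup_{t\ge6nu_f}\big(N_x(t)-N_x(6nu_f)\big)=o_p(n)$ for all $x\notin\{0,e_3\}$.

## 5 Conclusion and future work

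A bonus that dominates the noise does not by itself give stability. The noiseless dynamics must also keep nearby designs together. Among power bonuses with $p\ge1$, only the square does this for all context distributions.

The counterexample has limits. It uses a symmetry, including a zero coefficient, much as classical examples use equal arm means. We have not determined the size of the set of parameters at which LinUCB fails. The constant $c$ is small and has not been optimized. Our undercoverage result concerns intervals for one coefficient, and we make no such claim for the full $\chi^2$ ellipsoid. Time-varying radii, Berry–Esseen bounds, and the best logarithmic factors in Theorems 4 and 5 are left open.

## A Technical preparations

**Lemma 2.** Let $U,V$ be positive definite.

(a) $\|V^{-1/2}U^{1/2}-I\|_F^2\le D(V,U)$, and $V^{-1}\preceq(2+D(V,U))U^{-1}$.

(b) Let $V_t=\lambda I_m+\sum_{i\le t}X_i$ with $\lambda\ge1$, $X_i\succeq0$ and $\operatorname{tr}X_i\le1$. Put $z_t=\operatorname{tr}(V_{t-1}^{-1}X_t)\le1$. Then
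$$V_{t-1}^{-1}-V_t^{-1}\succeq\frac{V_{t-1}^{-1}X_tV_{t-1}^{-1}}{1+z_t},\qquad\sum_{t\le T}z_t\le2mL,\qquad\sum_{t\le T}z_t^2\le\frac{2m}\lambda .$$

**Lemma 3** (a consequence of Abbasi-Yadkori, Pál and Szepesvári, 2011, Theorem 1)**.** Let $x_t$ be predictable with $\|x_t\|\le1$, let $\lambda\geq 1$, and let $\epsilon_t$ be conditionally centered and $K$-sub-Gaussian. With probability at least $1-e^{-u}$, we have $\|M_t\|^2_{\Lambda_t^{-1}}\le K^2(dL+2u)$ for all $t\le T$.

We also use two standard martingale facts. First, a martingale array converges to a centered Gaussian if its predictable covariance converges in probability to a constant and the sum of its conditional fourth moments tends to zero in probability (Hall and Heyde, 1980, Corollary 3.1). Second, by Lenglart's inequality, a martingale with predictable variance $O_p(v_T^2)$ is $O_p(v_T)$, and likewise for $o_p$.

## B Proof of Theorems 1 and 2

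For Theorem 2, take $n=T/12$ and $s=\beta n^{-p/2}$. Then (6) holds, and Proposition 3 gives the result with $Q_\pm=V^\pm(2)/12$. We turn to Theorem 1, so $p=\lambda=1$.

**Step 1: one block.** Fix $s\in(0,1]$ and put $n=(\beta/s)^2$. Then (6) holds and $T/n\to\infty$. Let $\tilde x$ denote the first two coordinates of $x$, and let $P_\pm$ be the inverse of the upper-left $2\times2$ block of $V^\pm(u_f)$.

By Propositions 3 and 4, $(e_1+e_2)^\top\Lambda_T(e_1+e_2)/n$ converges in distribution to the uniform law on two positive numbers differing by $4|v|$. No deterministic normalization makes it converge to one. Hence the design is not stable.

Write $N=N_{e_3}(T)$, so that $N/n\to\infty$. We have $\|\Lambda_T-Ne_3e_3^\top\|=O_p(n)$ and $\|\Lambda_T^{-1}\|=O_p(1/n)$. Therefore $\Lambda_T^{-1}e_3=O_p(1/N)$, and the arm $e_3$ contributes $O_p(N^{-1/2})=o_p(n^{-1/2})$ to the estimation error. Moreover,
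$$n\Lambda_T^{-1}-\operatorname{diag}(P_{\operatorname{sign}\xi_n},0)\to0\quad\text{in probability}.$$

By Donsker's theorem, the processes $S_x(n\,\cdot)/\sqrt n$ converge to independent Brownian motions $\mathsf W_x$, jointly with $\xi_n\Rightarrow\xi$. From (1),
$$z_T(e_1)\Rightarrow\zeta:=\zeta_{\operatorname{sign}\xi},\qquad\zeta_\pm=\frac{e_1^\top P_\pm\sum_x\tilde x\,\mathsf W_x(n_x^\pm(u_f))}{\sqrt{(P_\pm)_{11}}}\sim\mathcal N(0,1).$$
By symmetry, $(P_+)_{11}=(P_-)_{11}$ and $(P_+)_{12}=-(P_-)_{12}$. The off-diagonal entries are nonzero because $v\ne0$. Since $n_x^\pm(u_f)\ge1$ for default arms and $\Sigma e_2=e_2$,
$$\operatorname{Cov}(\zeta_\pm,\xi)=-\chi(P_\pm)_{12}/\sqrt{(P_\pm)_{11}} .$$
Gaussian regression on $\xi$ now gives
$$\mathbb E\zeta=-\sqrt{\frac2\pi}\,\frac{\chi(P_+)_{12}}{\sqrt{(P_+)_{11}\operatorname{Var}\xi}} .$$
The variance of $\xi$ is bounded over $s\le1$. Thus $|\mathbb E\zeta|\ge c_1$ for a constant $c_1>0$ independent of $s$. Also $|\zeta|\le\max_\pm|\zeta_\pm|$, so $\zeta$ is sub-Gaussian with a universal constant.

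**Step 2: many blocks.** Let $d=3k$. Place $k$ copies of the six contexts in orthogonal coordinate blocks. Take $\theta^\star=s(\vartheta,\dots,\vartheta)$ with $s=1/(\sqrt k\|\vartheta\|)$.

The design is block diagonal, so LinUCB runs separately in each block. Given the numbers of rounds assigned to the blocks, these runs are independent. Each number is $(1+o_p(1))T/k$, so Step 1 applies to every block. This proves (a).

For $x=k^{-1/2}\sum_je_{3j-2}$, the equality $(P_+)_{11}=(P_-)_{11}$ gives
$$z_T(x)\Rightarrow k^{-1/2}\sum_{j\le k}\zeta^{(j)},$$
where the $\zeta^{(j)}$ are independent copies of $\zeta$. After replacing $x$ by $-x$ if necessary, the limit has mean at least $c_1\sqrt k$. By sub-Gaussian concentration, it is at most $c_1\sqrt k/2$ with probability at most $e^{-c_2k}$. LinUCB commutes with orthogonal changes of coordinates, so we may take $x=e_1$. The portmanteau theorem gives (b). ∎

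## C Proof of Theorems 3 and 4

### C.1 Proof of Theorem 3

Fix $t$ and abbreviate $V=V_{t-1}$, $U=U_{t-1}$, $X=X_t$ and $Y=\mathcal I_t(\bar\pi_t)$. Put $z=\operatorname{tr}(V^{-1}X)$ and $\bar z=\operatorname{tr}(U^{-1}Y)$.

Expanding $(U^{-1}-V^{-1})V(U^{-1}-V^{-1})\succeq0$ gives $U^{-1}VU^{-1}\succeq2U^{-1}-V^{-1}$. By Lemma 2(b) and $(1+\bar z)^{-1}\ge1-\bar z\geq 0$,
$$
\begin{aligned}
\operatorname{tr}(U_t^{-1}V_t)-\operatorname{tr}(U^{-1}V)&\le\operatorname{tr}(U^{-1}X)-(1-\bar z)\operatorname{tr}(YU^{-1}VU^{-1})\\
&\le\operatorname{tr}(U^{-1}X)+\operatorname{tr}(V^{-1}Y)-2\bar z+2\bar z^2 .
\end{aligned}
$$
Add the same inequality with $(V,X)$ and $(U,Y)$ exchanged:
$$D(V_t,U_t)-D(V,U)\le2\operatorname{tr}\big((X-Y)(U^{-1}-V^{-1})\big)+2z^2+2\bar z^2 .$$
Given $\mathcal F_{t-1}$, the expectation of the trace on the right is
$$\eta^{-1}\big[\Phi_t(\pi_t;U)-\Phi_t(\bar\pi_t;U)\big]+\eta^{-1}\big[\Phi_t(\bar\pi_t;V)-\Phi_t(\pi_t;V)\big].$$
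The first bracket is nonpositive by (3). Sum over rounds, and use $D(V_0,U_0)=0$ and the last bound of Lemma 2(b). ∎

We record a consequence of (3). Suppose each $J_t$ takes values in an interval of length $b$. For any deterministic decisions $\pi_t^\circ$, optimality of $\bar\pi_t$ gives
$$\operatorname{tr}(U_{t-1}^{-1}\mathcal I_t(\pi_t^\circ))\le b/\eta+\operatorname{tr}(U_{t-1}^{-1}\mathcal I_t(\bar\pi_t)).$$
Since $U_T\succeq U_{t-1}$, summing yields
$$\operatorname{tr}\Big(U_T^{-1}\sum_{t\le T}\mathcal I_t(\pi^\circ_t)\Big)\le\frac{bT}\eta+2mL. \tag{7}$$

### C.2 Proof of Theorem 4

**Step 1: stability.** Apply Theorem 3 with $\eta=\beta$ and $X_t=x_tx_t^\top$. A decision is a measurable selection from the context. Let $\bar x_t\in\mathcal A_t$ be the arm selected by $\bar\pi_t$. It is independent of $\mathcal F_{t-1}$.

Put $E_t=\|\widehat\theta_{t-1}-\theta^\star\|_{\Lambda_{t-1}}$. By (1) and Lemma 3, $\mathbb EE_t^2\le\Gamma^2$. Since $x_t$ maximizes the estimated score,
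$$\langle\bar x_t-x_t,\theta^\star\rangle+\beta\big(\|\bar x_t\|^2_{\Lambda_{t-1}^{-1}}-\|x_t\|^2_{\Lambda_{t-1}^{-1}}\big)\le E_t\big(\|x_t\|_{\Lambda_{t-1}^{-1}}+\|\bar x_t\|_{\Lambda_{t-1}^{-1}}\big).$$
Let $\bar D=\max_{t\le T}\mathbb ED(\Lambda_t,U_t)$, which is finite. Lemma 2(a) gives
$$\|\bar x_t\|^2_{\Lambda_{t-1}^{-1}}\le\big(2+D(\Lambda_{t-1},U_{t-1})\big)\|\bar x_t\|^2_{U_{t-1}^{-1}},$$
and the two factors on the right are independent. By Cauchy–Schwarz and Lemma 2(b),
$$\mathcal R\le\Gamma\sqrt{2dTL}\,\big(1+\sqrt{2+\bar D}\big).$$
Hence $\bar D\le2\Delta(1+\sqrt2+\sqrt{\bar D})+8d/\lambda$. The first bound in (a) follows from $2\Delta\sqrt{\bar D}\le\bar D/2+2\Delta^2$.

**Step 2: regret.** For every $x$,
$$|\langle x,\widehat\theta_{t-1}-\theta^\star\rangle|\le\beta\|x\|^2_{\Lambda_{t-1}^{-1}}+E_t^2/(4\beta).$$
Applying this to the best arm and to $x_t$ bounds the regret in round $t$ by $2\beta\|x_t\|^2_{\Lambda_{t-1}^{-1}}+E_t^2/(2\beta)$. Summing proves (a). For the tuning in (b), $\Delta=O(d/L)$, and the stability and regret claims follow.

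**Step 3: normality.** Assumption 2 and (7) give $\lambda_{\min}(U_T)\ge\kappa/(2/\beta+2dL/T)\gtrsim\beta$. The martingale $U_T^{-1/2}M_t$ has terminal predictable covariance
$$\sigma^2U_T^{-1/2}(\Lambda_T-\lambda I)U_T^{-1/2}\to\sigma^2I .$$
The sum of its conditional fourth moments is $O(\beta^{-1})\operatorname{tr}(U_T^{-1}\Lambda_T)=o_p(1)$. Therefore $U_T^{-1/2}M_T\Rightarrow\mathcal N(0,\sigma^2I)$.

By Lemma 2(a), $\Lambda_T^{-1/2}U_T^{1/2}\to I$. The ridge term satisfies $\lambda\|\Lambda_T^{-1/2}\theta^\star\|=O_p(\lambda/\sqrt\beta)=o_p(1)$. Equation (1) now gives the first limit. The second follows because the unit vector along $\Lambda_T^{-1/2}x$ is within $o_p(1)$ of the deterministic unit vector along $U_T^{-1/2}x$. All estimates depend only on $d,\sigma,\kappa$. ∎

## D Proof of Theorem 5

Apply Theorem 3 with Markov policies as decisions and $J(\pi)=v^\pi$. Take $X_t=\operatorname{diag}(\psi_{t,h}\psi_{t,h}^\top)_{h\le H}$, so $m=H(d+d^2)$. Then $\Phi_t(\pi;V_{t-1})$ is the value of $\pi$ for the rewards $r_h+g_{t,h}$, where $g_{t,h}=\eta\|\psi\|^2_{V_{t-1,h}^{-1}}\le L/H$. These augmented values lie in $[0,B]$.

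**Step 1: augmented regret.** Each $f_{t,h}$ has the form
$$\max_a\operatorname{clip}_{[0,B]}\big(\langle w,\phi\rangle+\psi^\top A\psi+(\phi^\top A'\phi)^{1/2}\big),$$
with $\|w\|\le T(B+2)$, $0\preceq A\preceq LI$ and $0\preceq A'\preceq\beta^2I$. The dependence is Lipschitz in $(w,A)$ and $\frac12$-Hölder in $A'$. The class therefore has a $1/T$-net in sup norm with log-cardinality $O(d^4\log(d\beta BT))$.

Apply Lemma 3 to the regression errors for every $h$ and every function in the net. These errors are bounded by $2B$. Passing from the net to the whole class adds at most $2$ to the self-normalized norm, and the ridge bias adds at most $\sqrt d(1+B)$. So, with probability at least $1-1/T$, for all $t,h,s,a$,
$$\big|\langle\phi,w_{t,h}\rangle-r_h-P_hf_{t,h+1}\big|\le\beta\|\phi\|_{\Lambda_{t-1,h}^{-1}}. \tag{8}$$

Whether (8) holds in episode $t$ is determined by $\mathcal F_{t-1}$. When it holds, backward induction shows that $Q_{t,h}$ dominates the optimal augmented action value. Also,
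$$Q_{t,h}\le r_h+g_{t,h}+P_hf_{t,h+1}+2\beta\|\phi\|_{\Lambda_{t-1,h}^{-1}} .$$
The augmented regret of the episode is then at most $2\beta\,\mathbb E[\sum_h\|\phi_{t,h}\|_{\Lambda_{t-1,h}^{-1}}\mid\mathcal F_{t-1}]$. By Lemma 2(b), the total expected augmented regret is at most
$$\mathcal R'=2\beta H\sqrt{2dTL}+B=O(\eta/L).$$
The ordinary expected regret is at most $\mathcal R'+2\eta mL$, which is the stated bound. Theorem 3 gives $\mathbb ED(V_T,U_T)\to0$.

**Step 2: removing the regularization.** Let $\mathcal E$ be the sum of the ranges of $\mathcal I(\pi')$ over all Markov policies $\pi'$. Finitely many policies span it. Let $\mathcal I^\circ$ be the sum of their information matrices.

Both $V_T-\lambda I$ and $U_T-\lambda I$ vanish on $\mathcal E^\perp$ almost surely. Applying (7) to each spanning policy gives $\operatorname{tr}(U_T^{-1}\mathcal I^\circ)=O(1/\eta)$. Thus $U_T\succeq c\eta I$ on $\mathcal E$, where $c>0$ depends on the MDP. Since $\lambda\ll\eta$,
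$$(1-o_p(1))(U_T-\lambda I)\preceq V_T-\lambda I\preceq(1+o_p(1))(U_T-\lambda I).$$

For functions $f,g$ linear in $\psi$, write $[f,g]_h=\sum_tf(s_{t,h},a_{t,h})g(s_{t,h},a_{t,h})$. Let $[f,g]_h^\circ$ be the deterministic bilinear form given by block $h$ of $U_T-\lambda I$. Uniformly in $f$ and $g$,
$$\big|[f,g]_h-[f,g]^\circ_h\big|\le o_p(1)\,[f,f]_h^{1/2}[g,g]_h^{1/2}. \tag{9}$$
In particular, $\Lambda_h$ is stable. Its deterministic equivalent $\Sigma_h$ is defined by $x^\top\Sigma_hx=\|x\|^2+[\langle x,\phi\rangle,\langle x,\phi\rangle]_h^\circ$.

Let $\mathcal H_h$ be the smallest subspace that contains $\phi(s_h,a_h)$ almost surely under every Markov policy. Then $\Sigma_h$ and $\Lambda_h$ equal the identity on $\mathcal H_h^\perp$. Since $U_T-\lambda I\succeq c'\eta\,\mathcal I^\circ$, we have $\Sigma_h\succeq c''\eta I$ on $\mathcal H_h$. Changing a policy's action at step $h+1$ shows that $\phi'_{t,h}\in\mathcal H_{h+1}$ almost surely.

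**Step 3: linearization.** Write $Q_h^\pi=\langle\phi,w_h\rangle$, with $w_{H+1}=0$, and let $\nu_h=\mathbb E_\pi\phi(s_h,a_h)\in\mathcal H_h$. Define $A_h$ by $\mathbb E[\phi^\pi_{h+1}(s_{h+1})\mid s,a]=A_h^\top\phi(s,a)$, so that $\nu_{h+1}=A_h^\top\nu_h$. Put
$$e_{t,h}=y_{t,h}+\langle\phi'_{t,h},w_{h+1}\rangle-\langle\phi_{t,h},w_h\rangle,\qquad M_h=\sum_t\phi_{t,h}e_{t,h},$$
$$q_h=\Sigma_h^{-1}\nu_h,\qquad\omega^2=\sum_h\|\nu_h\|^2_{\Sigma_h^{-1}} .$$
We have $\omega>0$ because $\langle\nu_1,\mu_1\mathbf 1\rangle=1$. By Step 2, $\omega=O(\eta^{-1/2})$ and $\|q_h\|=O(\omega\eta^{-1/2})$. The regression equations give
$$\widehat w_h-w_h=\Lambda_h^{-1}(M_h-w_h)+\widehat A_h(\widehat w_{h+1}-w_{h+1}), \tag{10}$$
and hence $\widehat v-v^\pi=\sum_h\widehat\nu_h^\top\Lambda_h^{-1}(M_h-w_h)$.

Stability and Lenglart's inequality give $\|M_h\|_{\Sigma_h^{-1}}=O_p(1)$. The same argument for the martingale $\sum_t\phi_{t,h}(\phi'_{t,h}-A_h^\top\phi_{t,h})^\top$ gives $\|\Lambda_h^{1/2}(\widehat A_h-A_h)\|=O_p(1)$. Now
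$$\widehat\nu_{h+1}-\nu_{h+1}=\widehat A_h^\top(\widehat\nu_h-\nu_h)+(\widehat A_h-A_h)^\top\nu_h,$$
so $\|\widehat\nu_h-\nu_h\|=O_p(\omega)$ by induction. This difference lies in $\mathcal H_h$, so its $\Sigma_h^{-1}$-norm is $o_p(\omega)$. Consequently
$$\|\Lambda_h^{-1}\widehat\nu_h-q_h\|_{\Lambda_h}=o_p(\omega),\qquad\widehat v-v^\pi=\sum_{t,h}\langle q_h,\phi_{t,h}\rangle e_{t,h}+o_p(\omega). \tag{11}$$

**Step 4: normality.** The sum in (11), taken in chronological order, is a martingale. Its increments are bounded by a deterministic $o(\omega)$. With $V^\pi_{h+1}$ the value function of $\pi$, the conditional variance of $e_{t,h}$ is
$$\sigma^2+\big\langle\phi_{t,h},\mu_h[(V^\pi_{h+1})^2]\big\rangle-\big\langle\phi_{t,h},\mu_hV^\pi_{h+1}\big\rangle^2 .$$
Let $f_h=\langle q_h,\phi\rangle$. The predictable variance is a linear combination of terms $[f,g]_h$, where $f$ and $g$ are each $f_h$ or $f_h$ times a fixed linear function of $\phi$. These functions are linear in $\psi$ and bounded by a constant times $|f_h|$.

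Since $\sum_h[f_h,f_h]_h=(1+o_p(1))\omega^2$, (9) shows that the predictable variance is $v_T^2+o_p(\omega^2)$ for a deterministic $v_T^2$. The conditional variances lie between $\sigma^2$ and a constant, so $v_T\asymp\omega$. The martingale central limit theorem gives $(\widehat v-v^\pi)/v_T\Rightarrow\mathcal N(0,1)$.

**Step 5: the standard error.** The difference between $\sum_{t,h}\langle q_h,\phi_{t,h}\rangle^2e_{t,h}^2$ and the predictable variance is a martingale with predictable variance $o_p(\omega^4)$. It is therefore $o_p(\omega^2)$.

Backward induction in (10) shows that the projection of $\widehat w_h-w_h$ on $\mathcal H_h$ is $o_p(1)$. Hence $\max_{t,h}|\widehat e_{t,h}-e_{t,h}|=o_p(1)$. The first part of (11) and the triangle inequality in $\ell^2$ now give $\widehat{\mathrm{se}}=v_T+o_p(\omega)$. ∎

## E Analysis of the four phases

### E.1 Fluid limits

We use the standard fluid-limit method for queueing networks (see Dai, 1995). By Cauchy–Schwarz, $\|M_t\|^2_{\Lambda_t^{-1}}\le\sum_xS_x(N_x(t))^2/N_x(t)$, where the sum is over arms already played. By the law of the iterated logarithm, this is $O_p(\log\log n)$ uniformly over $t\le Cn$, for each fixed $C$. Equations (1) and (6) give, uniformly over these rounds,
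$$\big|\widehat F_x(t)-F_x(\Lambda_t/n)\big|\le o_p(1)\,\|x\|_{(\Lambda_t/n)^{-1}} . \tag{12}$$

For $t\le12n$ and large $n$, we have $\operatorname{tr}(\Lambda_t/n)\le13$. Each $c$-arm then has $\|c\|_{(\Lambda_t/n)^{-1}}>1/8$. By Lemma 1(a), (12) and $p\ge1$, its score is positive throughout these rounds, with probability tending to one. The $c$-arms and $e_3$ span $\mathbb R^3$. So, for each $u_0>0$, the error in (12) is uniformly $o_p(1)$ on $6u_0n\le t\le Cn$.

The processes $N_x(6n\,\cdot)/n$ are asymptotically Lipschitz, hence tight. We count the zero arms of different contexts separately. Every subsequential limit is almost surely a *fluid path*, meaning a family of nondecreasing Lipschitz functions $n_x$, with $V(u)=\sum_xn_x(u)xx^\top$, such that:

- the counts within each context sum to $u$;
- each $c$-arm has $n_c(u)=u$ on $[0,2]$;
- for almost every $u>0$, $n_x'(u)>0$ only if $x$ maximizes $F_x(V(u))$ in its context.

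The last property holds because an arm that is strictly beaten at $V(u)$ is beaten in a neighborhood. By (12), it is not played there for large $n$.

### E.2 Analysis of Phase I (proof of Proposition 1)

On a fluid path, $V(u)/u\in\mathcal W$ for $0<u\le2$. For $u<1$, Lemma 1(b) and (5) give
$$F_{a_\pm}(V(u))\ge F_{a_\pm}(u\Sigma)>0,\qquad G_\pm(V(u))\ge G_\pm(u\Sigma)=(u^{-p/2}-1)(B_{a_\pm}-B_{b_\pm})(\Sigma)>0 .$$
Thus every fluid path plays only default arms on $[0,1]$, and $V(u)=u\Sigma$ there.

The early rounds need a separate argument. Uniformly over $n^{1/4}\le t\le12n$, the context frequencies are $1/6+o_p(1)$. Hence $\Lambda_t/(\lambda+t/6)$ is within $o_p(1)$ of the convex hull of $\mathcal W\cup\{I\}$. Put $y=\|a_\pm\|_{(\Lambda_t/n)^{-1}}$. Lemma 1(b) and (12) give, for constants $c,C>0$,
$$\widehat F_{a_\pm}(t)-\max\{\widehat F_{b_\pm}(t),0\}\ge cy^p-C-o_p(1)y .$$
If $u_0$ is small, then $y$ is large for $t\le6u_0n$, and this expression is positive.

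For $6u_0n\le t\le6(1-\varepsilon)n$, the same positivity follows from the fluid limit. For small $\varepsilon$, the scores of $a_\pm$ stay positive until round $6(1+\varepsilon)n$, because $F_{a_\pm}(\Sigma)=\delta$. So default arms are played until the earlier of that round and $\tau$. Since $G_\pm((1+\varepsilon)\Sigma)<0$, we have $\tau\le6(1+\varepsilon)n$ with probability tending to one. ∎

### E.3 Analysis of Phase II (proof of Proposition 2)

**Step 1: the lead at time $\tau$.** By Proposition 1 and Donsker's theorem,
$$\frac{\Lambda_\tau}n=\frac\lambda nI+\frac\tau{6n}\Sigma+\frac{Y_n+o_p(1)}{\sqrt n},\qquad\frac{M_\tau}{\sqrt n}=Z_n+o_p(1).$$
The smooth functions $(G_--G_+)(V)$ and $e_2^\top V^{-1}\vartheta$ vanish whenever $V$ is invariant under the reflection. This includes $V=(\lambda/n)I+(\tau/6n)\Sigma$. Taylor expansion and (1) therefore give
$$\sqrt n\,(G_--G_+)(\Lambda_\tau/n)=\mathrm d(G_--G_+)(\Sigma)[Y_n]+o_p(1),\qquad\sqrt n\,\widehat\theta_{\tau,2}=Z_{n,2}+o_p(1).$$
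Since $(a_--b_-)-(a_+-b_+)=-\chi e_2$, we obtain
$$\gamma\big(\widehat G_-(\tau)-\widehat G_+(\tau)\big)=\xi_n+o_p(1). \tag{13}$$

Equation (1) also implies
$$\widehat\theta_{t+k}-\widehat\theta_t=\Lambda_{t+k}^{-1}\big[M_{t+k}-M_t-(\Lambda_{t+k}-\Lambda_t)(\widehat\theta_t-\theta^\star)\big]. \tag{14}$$
So the one-step change of $\widehat G_\pm$ at $\tau$ is $O_p(\sqrt{\log n}/(sn))=o_p(1/\gamma)$. Both gaps were positive at $\tau-1$.

Fix $\varepsilon>0$. On $\{\xi_n>\varepsilon\}$, outside an event of vanishing probability, (13) now gives
$$\widehat G_+(\tau)\le0,\qquad\widehat G_-(\tau)\ge\varepsilon/(2\gamma). \tag{15}$$

**Step 2: later noise is negligible.** Let $k_0=\lceil\sqrt\gamma/s^2\rceil$. Then $k_0^{-1/2}=o(s)$ and $k_0/n=o(1/\gamma)$. Doob's inequality on dyadic blocks after the stopping time $\tau$ gives
$$\sup_{k\ge1}\frac{\|M_{\tau+k}-M_\tau\|}{k\vee k_0}=O_p(k_0^{-1/2}).$$
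The same bound holds for the centered context counts. By (14), uniformly over $k\le6u_1n$,
$$\widehat G_\pm(\tau+k)-\widehat G_\pm(\tau)=\frac1n\,\mathrm dG_\pm(\Sigma)[\Lambda_{\tau+k}-\Lambda_\tau]+\big(O(u_1)+o_p(1)\big)\frac{k\vee k_0}n. \tag{16}$$
Choose $u_1$ so small that the $O(u_1)$ term is small relative to the three strict inequalities in Lemma 1(c), and that the scores of $a_\pm,b_\pm$ stay positive in this window.

**Step 3: the lead grows.** On the event (15), we show by induction that $\widehat G_-(\tau+k)>0$ for all $k\le6u_1n$. Suppose this holds for all smaller indices.

The $-$ context then plays $a_-$ through round $\tau+k$, and the $+$ context plays $a_+$ or $b_+$. For $j\le k$, the increment $\Lambda_{\tau+j}-\Lambda_\tau$ is therefore $j/6$ times a convex combination of $\Sigma$ and $R$, up to $o_p(1)(j\vee k_0)$. Both directions decrease $G_+$. By (15) and (16), $\widehat G_+(\tau+j)<0$ for $k_0\le j\le k$.

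So $a_+$ is played at most $k_0$ times, and
$$\Lambda_{\tau+k}-\Lambda_\tau=(k/6)R+O(k_0)+o_p(1)k .$$
Using (16) again, for a constant $c>0$,
$$\widehat G_-(\tau+k)\ge\frac\varepsilon{2\gamma}+\frac{ck}n-O\Big(\frac{k_0}n\Big)>0 .$$
This closes the induction. The case $\xi_n<-\varepsilon$ is symmetric. Finally, let $\varepsilon\to0$, using the nondegeneracy of the limits of $\xi_n$. ∎

### E.4 Analysis of Phase III (proof of Proposition 3)

We show that at most one fluid path plays $(b_+,a_-)$ on an interval immediately after $u=1$, and that it has the stated properties. Tightness and Proposition 2 then give its existence and the convergence in probability. The other branch is its mirror image.

**Step 1: stopping is permanent.** Along a fluid path every $F_x$ is nonincreasing, and
$$\frac{d}{du}F_x(V(u))\le-\frac p2\|x\|_{V(u)^{-1}}^{p+2}\,n_x'(u). \tag{17}$$
So an arm $x\notin\{0,e_3\}$ is never played after its score becomes nonpositive. Indeed, any positive amount of further play would make its score negative, and from then on the zero arm would beat it.

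**Step 2: the first stop.** By Lemma 1(c), $G_+<0<G_-$ along the line $\Sigma+(u-1)R$ for $0<u-1\le2\delta/\ell_0$. The path follows this line until the first time $u'$ at which $F_{b_+}$ or $F_{a_-}$ vanishes. Thus
$$u'-1=\frac\delta{\ell_0+O(\alpha^2)},\qquad V_{12}(u')=\frac{(\rho-1)\alpha}4(u'-1).$$
At $u'$ one of the two contexts stops permanently, and all four scores are $O(\alpha^2\delta)$.

The other context plays nonzero arms as long as one of its scores is positive. By (17), it stops after a further time $O(\alpha^2\delta)$, and in particular before $u=2$. During this time $V_{12}$ changes at rate $O(\alpha)$. The $c$-arms and $e_3$ never affect $V_{12}$. Hence, for all $u\ge2$,
$$V_{12}(u)=v=\frac{(\rho-1)\alpha\delta}{4\ell_0}\big(1+O(\alpha^2)\big),$$
which is nonzero for small $\alpha$.

**Step 3: uniqueness.** Consider two such paths while the remaining context is active in both. They can differ only in how this context divides its plays between its arms $a$ and $b$. Let $n_b,\tilde n_b$ be the two counts, and $G,\tilde G$ the corresponding gaps.

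If $n_b(u)>\tilde n_b(u)$, then $G>\tilde G$ by Lemma 1(b). So either $G>0$ and $n_b'=0$, or $\tilde G<0$ and $\tilde n_b'=1$. In both cases $(n_b-\tilde n_b)'\le0$ almost everywhere. By symmetry the two paths agree, and they stop together.

Afterward, each $c$-arm is played until its score first vanishes and never again. This determines the rest of the path. All three stop by a finite time $u_f$, because $F_c\le\langle c,\vartheta\rangle+n_c^{-p/2}$ and $\langle c,\vartheta\rangle<0$. ∎

### E.5 Analysis of Phase IV (proof of Proposition 4)

Fix $\varepsilon>0$. Consider the rounds $t\ge6nu_f$ until some arm $x\notin\{0,e_3\}$ has received $\lceil\varepsilon n\rceil$ further plays. Write $N=N_{e_3}(t)$. With probability tending to one, throughout these rounds,
$$N\ge n,\qquad\Lambda_t\succeq cnI,\qquad\|\Lambda_t-Ne_3e_3^\top\|\le Cn .$$
Then $\|\Lambda_t^{-1}e_3\|=O(1/N)$. By (1) and the strong law of large numbers, uniformly over these rounds,
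$$\|\widehat\theta_t-\theta^\star\|\lesssim\max_{x'}\max_{k\le C'n}\frac{|S_{x'}(k)|}n+\sup_{k\ge n}\frac{|S_{e_3}(k)|}k+\frac1n=o_p(1).$$
Just before the last of its further plays, $x$ would have score at most
$$F_x\big(V^\pm(u_f)+\varepsilon xx^\top\big)+o_p(1).$$
This is negative with probability tending to one, because $F_x(V^\pm(u_f))\le0$. The zero arm would then be preferred, a contradiction. ∎

## F Proof of auxiliary lemmas

### F.1 Proof of Lemma 1

First take $\iota=0$, so that $\Sigma=I$. Put $\ell(x)=-\mathrm dB_x(I)[R]=\frac p2\|x\|^{p-2}x^\top Rx$. Since $R_{12}=(\rho-1)\alpha/4$,
$$\ell(a_\pm)=\ell_a\pm\frac{p(\rho-1)\alpha^2}{16}\|a_+\|^{p-2},\qquad\ell(b_\pm)=\ell_b\pm\frac{p(\rho-1)\alpha^2}{16}\,\rho\|b_+\|^{p-2},$$
where $\ell_a,\ell_b$ are smooth in $(\alpha,r)$. At $\alpha=0$,
$$\ell_a=\tfrac p2\,2^{-p}\cdot\tfrac34,\qquad\ell_b=\tfrac p2\,2^{-p}r^p(1+r^2/4).$$
The implicit function theorem gives $r=r(\alpha)\to r_0$ with $\ell_a=\ell_b=:\ell_0\asymp1$. Using $r_0^{p-2}=\rho^{-2}$, we find, as $\alpha\to0$,
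$$\ell(a_+)-\ell(b_+)=\ell(b_-)-\ell(a_-)=\frac{p\,2^{2-p}\alpha^2}{16}\Big(\frac{(\rho-1)^2}\rho+o(1)\Big)>0 .$$
Also $\mathrm dG_\pm(I)[I]=-\frac p2(\|a_+\|^p-\|b_+\|^p)<0$. These derivatives do not involve $\vartheta$. By continuity, (c) holds for small $\iota,\delta$.

For (b), at $\alpha=\iota=0$ we have $a_\pm=\pm e_2/2$, $b_\pm=r_0e_1/2$ and
$$W=\operatorname{diag}\Big(1+\tfrac{r_0^2}4\sum_\pm g_\pm,\ 1-\tfrac14\sum_\pm(f_\pm+g_\pm),\ 1\Big).$$
All the required partial derivatives are strictly positive. On the convex hull of $\mathcal W\cup\{I\}$, the ratio $B_{b_\pm}/B_{a_\pm}$ is at most $r_0^p<1$. Both statements persist for small $\alpha,\iota$ by compactness.

For (a), equation (5) reads
$$\tfrac\alpha2\vartheta_1-m_a\,\iota\vartheta_3=\delta-B_{a_+}(\Sigma),\qquad\tfrac r2\vartheta_1-m_b\,\iota\vartheta_3=\delta-B_{b_+}(\Sigma).$$
This linear system in $(\vartheta_1,\iota\vartheta_3)$ is nonsingular for small $\alpha$. As $\iota,\delta\to0$, its right side tends to $(-m_a,-m_b)$, so its solution tends to $(0,1)$. Hence $\|\vartheta\|\to\infty$, and $\langle c,\vartheta\rangle\to-8^{-p}/4$ for each $c$-arm. All planar norms are less than one, so the arms lie in the unit ball for small $\iota$. ∎

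### F.2 Proof of Lemma 2

(a) Let $(\lambda_i,v_i)$ and $(\sigma_j,u_j)$ be the eigenpairs of $V$ and $U$. Put $w_{ij}=\langle v_i,u_j\rangle^2$ and $q_{ij}=(\sigma_j/\lambda_i)^{1/2}$. Then
$$\|V^{-1/2}U^{1/2}-I\|_F^2=\sum_{i,j}w_{ij}(q_{ij}-1)^2\le\sum_{i,j}w_{ij}(q_{ij}-q_{ij}^{-1})^2=D(V,U).$$
Every eigenvalue $\mu$ of $V^{-1}U$ satisfies $\mu+\mu^{-1}-2\le D(V,U)$, which gives the second claim.

(b) Let $Z=V_{t-1}^{-1/2}X_tV_{t-1}^{-1/2}$. The first claim follows from $I-(I+Z)^{-1}\succeq Z/(1+z_t)$. The second follows by summing $z_t\le2\log\det(I+Z)$. For the third, Cauchy–Schwarz and the first claim give
$$z_t^2\le\operatorname{tr}(X_t)\operatorname{tr}(V_{t-1}^{-1}X_tV_{t-1}^{-1})\le2\big(\operatorname{tr}V_{t-1}^{-1}-\operatorname{tr}V_t^{-1}\big),$$
and the right side telescopes. ∎
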